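\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\real}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\Ee}{\mathbb E}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Rolle's theorem and L\'evy densities]{Rolle's theorem and the Gaussian form of the transition density of a symmetric L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jacob, Knopova, Landwehr and Schilling proved that the transition density of a subordinate Cauchy process on $\real$, if its characteristic function is integrable, has the form $p_t(x)=p_t(0)e^{-g_t(x^2)}$ with a complete Bernstein function $g_t$. We deduce this from Rolle's theorem and one weak limit, without complex analysis or the theory of Stieltjes functions. By an independent short argument we also prove their conjecture that $\sqrt{-\ln[p_t(x-y)/p_t(0)]}$ is a metric for every symmetric L\'evy process on $\rn$ with integrable characteristic function.
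\end{abstract}

\maketitle

\section{Introduction}

Consider the average of two Cauchy profiles,
\[
  \frac12\left(\frac1{1+x^2}+\frac1{1+3x^2}\right)
  =\frac{1+2x^2}{(1+x^2)(1+3x^2)}.
\]
The coefficient $2$ in the numerator is the critical point of $(z-1)(z-3)$, so it lies between $1$ and $3$. For this reason the average equals $e^{-g(x^2)}$, where
\[
  g(u)=\int_{(0,1)\cup(2,3)}\frac{u}{1+ur}\,dr,
\]
and an integral of this kind is a complete Bernstein function. The purpose of this note is to show that the general case needs nothing more than this computation, carried out for $N$ profiles, and the limit $N\to\infty$.

Let $(X_t)_{t\geq0}$ be a symmetric L\'evy process on $\rn$ with $\Ee e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$ and $e^{-t\psi}\in L^1(\rn)$. Jacob, Knopova, Landwehr and Schilling \cite{JKLS} proposed to write its density as
\begin{equation}\label{gauss}
  p_t(x)=p_t(0)\,e^{-\delta_t^2(x,0)}
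\end{equation}
with a metric $\delta_t$. Their main result in this direction, \cite[Theorem 7.1]{JKLS}, concerns $n=1$ and $\psi(\xi)=f(|\xi|)$ with a Bernstein function $f$. It states that $\delta_t^2(x,0)=g_t(x^2)$ for a complete Bernstein function $g_t$.

Section \ref{aux} lists the standard facts that we use. Section \ref{sub} contains the complete proof of this theorem, including the integral formula for $g_t$ obtained in \cite{JKLS}. The last two sections are independent of Section \ref{sub} and deal with general $\psi$. In Section \ref{diag} we recover the description of $p_t(0)$ by volumes of balls, \cite[Theorem 4.1]{JKLS}. In Section \ref{off} we show that \eqref{gauss} always defines a metric. This is \cite[Conjecture 1.1]{JKLS}, of which we know no earlier proof.

Let us compare Section \ref{sub} with earlier work. Every proof known to us starts by writing $p_t$ as a mixture of Cauchy densities, and the difficulty is to take the logarithm of the mixture. In \cite{JKLS} this is done with several results from \cite{SSV}: the infinite divisibility of Stieltjes functions, their reciprocal relation to complete Bernstein functions, and the exponential representation of the latter. One can shorten this by observing that the negative logarithm maps the upper half-plane into itself. The work is then done by Nevanlinna's representation theorem, see \cite{AD} and \cite[Chapter 6]{SSV}. The closest argument to ours is that of Steutel \cite{St67,St70} for mixtures of exponential laws. He locates the zeros of a finite mixture between its poles and then uses limit theorems for infinitely divisible laws. The idea of interlacing is thus not ours. Nor is its use for a polynomial and its derivative, which is familiar from the Markov--Krein correspondence \cite{Ke,So}. Our simplification consists of two choices. We discretize with \emph{equal} weights, so that the numerator is a derivative and Rolle's theorem gives its factorization. We then pass to the limit in the \emph{indicator function} of the resulting intervals. Since it is bounded by $1$, the limit is itself the density in the required formula, and no representation, continuity or closure theorem has to be applied to the logarithm.

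The inequality behind Section \ref{off} was discovered by Regev and Stephens-Davidowitz \cite{RSD} for Gaussian sums on lattices. The approximation result of Price \cite{Pr} carries it over to heat kernels on finite abelian groups. We prove it for L\'evy densities by combining the Cauchy--Schwarz argument of \cite{RSD} with Ginibre's duplication of variables \cite{Gi}. The triangle inequality then follows by descent.

\begin{notation}
We write $\lambda$ for Lebesgue measure and $\mathbf 1_E$ for the indicator function of $E$. The letter $p_t$ always denotes the continuous version of the density.
\end{notation}

\section{Auxiliary results}\label{aux}

\subsection*{Symmetric L\'evy processes}
The L\'evy--Khintchine formula \cite{Sato} reads
\begin{equation}\label{LK}
  \psi(\xi)=\tfrac12\,\xi\cdot Q\xi+\int_{z\neq0}\bigl(1-\cos(z\cdot\xi)\bigr)\,\nu(dz),
\end{equation}
where $Q$ is positive semidefinite and $\int(1\wedge|z|^2)\,\nu(dz)<\infty$. If $e^{-t\psi}$ is integrable, Fourier inversion gives
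\begin{equation}\label{inv}
  p_t(x)=(2\pi)^{-n}\int_\rn\cos(x\cdot\xi)\,e^{-t\psi(\xi)}\,d\xi.
\end{equation}

\subsection*{Bernstein functions}
A Bernstein function vanishing at $0$ is a function
\[
  f(u)=bu+\int_{(0,\infty)}(1-e^{-uy})\,\gamma(dy),\qquad u\geq0,
\]
with $b\geq0$ and a measure $\gamma$ for which the integral is finite. It is the Laplace exponent of a subordinator \cite[Theorem 5.2]{SSV}: there are probability measures $\eta_t$ on $[0,\infty)$ such that
\begin{equation}\label{lap}
  e^{-tf(\xi)}=\int_{[0,\infty)}e^{-s\xi}\,\eta_t(ds),\qquad \xi\geq0.
\end{equation}
A Bernstein function is called \emph{complete} if $\gamma$ has a completely monotone density, for instance the Laplace transform of a bounded non-negative function.

\subsection*{Weak compactness}
Every sequence of measurable functions $\theta_N:(0,\infty)\to[0,1]$ has a subsequence along which $\int k\theta_N\to\int k\theta$ for all $k\in L^1(0,\infty)$, with some measurable $\theta:(0,\infty)\to[0,1]$. This is weak-$*$ sequential compactness in $L^\infty$.

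\section{The transition function of a subordinate Cauchy process}\label{sub}

We first repeat the opening example with $N$ profiles.

\begin{lemma}\label{rolle}
For $0<\tau_1\leq\dots\leq\tau_N$ there is a finite union of intervals $E\subset[0,\infty)$ such that
\[
  -\ln\Biggl(\frac1N\sum_{j=1}^N\frac1{1+u\tau_j}\Biggr)=\int_E\frac{u}{1+ur}\,dr,\qquad u>0.
\]
\end{lemma}

\begin{proof}
Let $P(z)=\prod_j(z-\tau_j)$. By Rolle's theorem, counting multiplicities, the zeros $\sigma_j$ of $zP'(z)$ satisfy $0=\sigma_1\leq\tau_1\leq\sigma_2\leq\dots\leq\sigma_N\leq\tau_N$. Evaluating $zP'(z)/(NP(z))$ at $z=-1/u$, as a sum and as a product, gives
\[
  \frac1N\sum_{j=1}^N\frac1{1+u\tau_j}=\prod_{j=1}^N\frac{1+u\sigma_j}{1+u\tau_j}.
\]
Take logarithms and set $E=\bigcup_j(\sigma_j,\tau_j)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.1]{JKLS}}]\label{main}
Let $f$ be a Bernstein function with $f(0)=0$ and $c_t:=\int_0^\infty e^{-tf(\xi)}\,d\xi<\infty$ for all $t>0$. Let $p_t$ be the density on $\real$ with characteristic function $e^{-tf(|\xi|)}$. For every $t>0$ there is a complete Bernstein function $g_t$ such that
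\[
  p_t(x)=p_t(0)\,e^{-g_t(x^2)},\qquad x\in\real.
\]
More precisely, for some measurable $\theta_t:(0,\infty)\to[0,1]$,
\begin{equation}\label{rep}
  g_t(u)=\int_0^\infty\frac{u}{1+ur}\,\theta_t(r)\,dr
        =\int_0^\infty\frac{u}{u+s}\,\frac{\theta_t(1/s)}{s}\,ds.
\end{equation}
\end{theorem}

\begin{proof}
Fix $t>0$. Integrating \eqref{lap} gives $c_t=\int s^{-1}\eta_t(ds)$, so $\eta_t(ds)/(c_ts)$ is the law of a random variable $S>0$. By \eqref{inv}, \eqref{lap} and Fubini's theorem, $p_t(x)=\frac1\pi\int\frac{s}{s^2+x^2}\,\eta_t(ds)$. Hence $p_t(x)/p_t(0)=H(x^2)$, where
\[
  H(u):=\Ee\,\frac1{1+uS^{-2}}=\int_0^1\frac{dw}{1+u\,q(w)}
\]
and $q$ is the quantile function of $S^{-2}$.

The last integrand is bounded and monotone in $w$, so $H(u)$ is the limit of its $N$-point midpoint Riemann sums. Apply Lemma \ref{rolle} to these sums and call the resulting sets $E_N$. Along a subsequence, $\mathbf 1_{E_N}$ converges weak-$*$ to some $\theta_t$ with values in $[0,1]$. For $0<v<u$ the function
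\[
  r\mapsto\frac{u}{1+ur}-\frac{v}{1+vr}=\frac{u-v}{(1+ur)(1+vr)}
\]
is positive and integrable on $(0,\infty)$. Therefore
\[
  \ln H(v)-\ln H(u)=\int_0^\infty\left(\frac{u}{1+ur}-\frac{v}{1+vr}\right)\theta_t(r)\,dr.
\]
Let $v\downarrow0$. Then $H(v)\to1$, and monotone convergence yields \eqref{rep} for $g_t:=-\ln H$; the second form is the substitution $r=1/s$.

Finally, $\frac{u}{s(u+s)}=\int_0^\infty(1-e^{-uy})e^{-sy}\,dy$ turns \eqref{rep} into
\[
  g_t(u)=\int_0^\infty(1-e^{-uy})\,m_t(y)\,dy,
  \qquad m_t(y):=\int_0^\infty e^{-sy}\,\theta_t(1/s)\,ds.
\]
Since $m_t$ is completely monotone, $g_t$ is a complete Bernstein function by definition.
\end{proof}

\begin{remark}
\textbf{a)} Each function $x\mapsto1-e^{-yx^2}$ is negative definite, and hence so is $x\mapsto g_t(x^2)$. It vanishes only at $0$, so $\sqrt{g_t((x-y)^2)}$ is a metric.

\medskip\noindent\textbf{b)} For the Cauchy process itself, $S=t$. Then $E_N=(0,t^{-2})$ for every $N$, and $g_t(u)=\ln(1+u/t^2)$.

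\medskip\noindent\textbf{c)} A remark following the theorem in \cite{JKLS} obtains, for $n=2,3$, the weaker conclusion that $g_t$ is a Bernstein function, by quoting a theorem on gamma mixtures. We do not reprove that remark. Its geometric consequence is contained in Theorem \ref{metric} below.
\end{remark}

\section{The diagonal term $p_t(0)$}\label{diag}

Suppose that $d_\psi(\xi,\eta)=\sqrt{\psi(\xi-\eta)}$ is a metric generating the Euclidean topology, and let $V(\rho)=\lambda\{\xi:\psi(\xi)<\rho^2\}$ be the volume of its balls. For completeness we include the following result. The argument is that of \cite{JKLS}, except that the integrability of $e^{-t\psi}$ is read off directly and needs no rearrangements.

\begin{theorem}[{\cite[Theorem 4.1]{JKLS}}]\label{vol}
If $e^{-t\psi}\in L^1(\rn)$, then
\[
  p_t(0)=(2\pi)^{-n}\int_0^\infty V\bigl(\sqrt{r/t}\,\bigr)\,e^{-r}\,dr.
\]
If $V(2\rho)\leq cV(\rho)$ for all $\rho>0$, then $e^{-t\psi}\in L^1(\rn)$ for all $t>0$, and $p_t(0)/V(1/\sqrt t)$ lies between two positive constants independent of $t$.
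\end{theorem}

\begin{proof}
Integrating $e^{-t\psi(\xi)}=\int_0^\infty\mathbf 1_{\{t\psi(\xi)<r\}}e^{-r}\,dr$ in $\xi$ gives
\[
  \int_\rn e^{-t\psi(\xi)}\,d\xi=\int_0^\infty V\bigl(\sqrt{r/t}\,\bigr)\,e^{-r}\,dr,
\]
whether or not the two sides are finite. This proves the formula. Small $d_\psi$-balls are bounded and open, so doubling implies $0<V<\infty$ everywhere. With $\kappa=\frac12\log_2c$, monotonicity and repeated doubling give
\[
  \mathbf 1_{\{r\geq1\}}\leq\frac{V(\sqrt{r/t})}{V(1/\sqrt t)}\leq c\,(1+r)^\kappa.
\]
Integration against $e^{-r}\,dr$ proves the remaining assertions.
\end{proof}

\section{On the off-diagonal term for a general symmetric process}\label{off}

In general $-\ln[p_t(x)/p_t(0)]$ is not negative definite, see \cite[Corollary 6.10]{JKLS}. We show that it still satisfies one half of the parallelogram law, and that this suffices for the triangle inequality.

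\begin{lemma}\label{par}
If $\psi$ is given by \eqref{LK} and $e^{-t\psi}\in L^1(\rn)$, then
\[
  p_t(x)^2\,p_t(y)^2\leq p_t(x+y)\,p_t(x-y)\,p_t(0)^2,\qquad x,y\in\rn.
\]
\end{lemma}

\begin{proof}
Replacing $\psi$ by $t\psi$, we may take $t=1$ and write $p=p_1$. The kernel $K(\xi,\eta)=e^{-\psi(\xi+\eta)-\psi(\xi-\eta)}$ is integrable, symmetric, and even in each variable. Put $h_z(\xi)=1-\cos(z\cdot\xi)\geq0$. By \eqref{LK} and the addition formula for the cosine,
\[
  K(\xi,\eta)=e^{-2\psi(\xi)}e^{-2\psi(\eta)}\exp\left(2\int h_z(\xi)h_z(\eta)\,\nu(dz)\right).
\]
For bounded measurable real functions $a,b$ let $B(a,b)=\iint a(\xi)b(\eta)K(\xi,\eta)\,d\xi\,d\eta$. Expanding the exponential gives
\[
  B(a,a)=\sum_{k\geq0}\frac{2^k}{k!}\int\Biggl(\int_\rn a(\xi)\,e^{-2\psi(\xi)}\prod_{j=1}^kh_{z_j}(\xi)\,d\xi\Biggr)^{2}\nu^{\otimes k}(dz)\geq0.
\]
Fubini's theorem applies here because $h_z\geq0$ and $B(|a|,|a|)<\infty$.

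Now write $p(x)p(y)$ as the Fourier integral of $e^{-\psi(\alpha)-\psi(\beta)}$ and substitute $\alpha=\xi+\eta$, $\beta=\xi-\eta$. The sine terms vanish since $K$ is even in each variable. With $a_x(\xi)=\cos(x\cdot\xi)$ and $C=2^n(2\pi)^{-2n}$ we obtain
\[
  p(x)p(y)=C\,B(a_{x+y},a_{x-y}),
  \qquad\text{in particular}\qquad
  p(x)p(0)=C\,B(a_x,a_x).
\]
The assertion is the Cauchy--Schwarz inequality for $B$.
\end{proof}

The next lemma is modelled on the Euclidean algorithm. We have no reference for it, although it may be known in the theory of functional inequalities.

\begin{lemma}\label{descent}
If $d:\rn\to[0,\infty)$ satisfies $d(x+y)^2+d(x-y)^2\leq2d(x)^2+2d(y)^2$ for all $x,y$, then $d(x+y)\leq d(x)+d(y)$ for all $x,y$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and call a pair $(x,y)$ \emph{bad} if $d(x+y)\geq d(x)+d(y)+\varepsilon$. Suppose a bad pair exists. Order it so that $a:=d(x)\geq b:=d(y)$, and put $c:=d(x-y)$. Then
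\[
  c^2\leq2a^2+2b^2-(a+b+\varepsilon)^2=(a-b)^2-2\varepsilon(a+b)-\varepsilon^2.
\]
In particular $c\leq a+b$, and hence
\[
  (c+\varepsilon)^2\leq c^2+2\varepsilon(a+b)+\varepsilon^2\leq(a-b)^2.
\]
Thus $a\geq c+b+\varepsilon$, which says that $(x-y,y)$ is bad. The sum of this new pair is $x$, and $d(x)\leq d(x+y)-\varepsilon$. Repeating the step produces negative values of $d$, a contradiction.
\end{proof}

\begin{theorem}\label{metric}
Let $\psi$ be the exponent of a symmetric L\'evy process on $\rn$, and let $t>0$ be such that $e^{-t\psi}\in L^1(\rn)$. Then $p_t>0$ everywhere, and
\[
  \delta_t(x,y):=\sqrt{-\ln\frac{p_t(x-y)}{p_t(0)}}
\]
is a translation invariant metric which generates the Euclidean topology. In particular, \eqref{gauss} holds.
\end{theorem}

\begin{proof}
By continuity $p_t$ is positive near $0$. Lemma \ref{par} with $y=x$ gives $p_t(x)^4\leq p_t(2x)p_t(0)^3$, so $p_t$ is positive everywhere. By \eqref{inv}, $p_t$ is even and $p_t(x)<p_t(0)$ for $x\neq0$. Thus $d:=\delta_t(\cdot,0)$ is well defined, even, and zero only at the origin. Taking logarithms in Lemma \ref{par} gives the hypothesis of Lemma \ref{descent}, and the triangle inequality follows.

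The function $d$ is continuous and, by the Riemann--Lebesgue lemma, tends to $\infty$ as $|x|\to\infty$. Hence $d(x_k)\to0$ if and only if $x_k\to0$.
\end{proof}

\begin{remark}
Under the doubling hypothesis, Theorems \ref{vol} and \ref{metric} show that $p_t(x)$ is comparable to $V(1/\sqrt t)\,e^{-\delta_t^2(x,0)}$, uniformly in $t>0$ and $x\in\rn$. This is the description by two families of metrics that was proposed in \cite{JKLS}.
\end{remark}

\end{document}
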